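\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Res}{\mathcal R}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Sharp coorbit theory of warped time-frequency systems]{Coorbit theory of warped time-frequency systems:\\ optimal regularity and discretization without oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

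\begin{document}

\begin{abstract}
Holighaus and Voigtlaender showed that sufficiently dense samples of a warped time-frequency system on $\R^d$ give Banach frame decompositions of its coorbit spaces, if the warping function is uniformly of class $C^{d+a+2}$. Here $a$ is the order of the weight in the time variable. We prove that uniform $C^s$ regularity with $s>a+d\,|1/p-1/2|$ suffices for the coorbits of $L^{p,q}_\kappa$, for all $0<p,q\le\infty$, and that this exponent is optimal. We then show that the density hypothesis can be dropped exactly when the control weight is subexponential. In that case every Hilbert space frame contained in the system, paired with its canonical dual, decomposes all of these spaces.
\end{abstract}

\maketitle

\section{Introduction}

A time-frequency frame is most useful when its expansions remain stable outside $L^2$, so that smoothness and sparsity can be read from the coefficients. For Gabor and wavelet systems, this stability is explained by coorbit theory. Warped time-frequency systems include both examples and allow much more general frequency scales. They were studied on the line in \cite{HWB} and on $\R^d$ by Holighaus and Voigtlaender \cite{HV}.

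Such a system is determined by a $C^1$-diffeomorphism $\Phi:D\to\R^d$ of an open set $D\subset\R^d$, the \emph{warping function}, and by a \emph{prototype} $\theta$. Write $\Psi=\Phi^{-1}$, $A=\mathrm D\Psi$ and $w=\det A$, and assume $w>0$. The atoms are defined by
\begin{equation}\label{eq:atoms}
 \widehat{g_{y,\sigma}}(\xi)=w(\sigma)^{-1/2}\,\theta(\Phi(\xi)-\sigma)\,e^{-2\pi\ii y\cdot\xi}\,\one_D(\xi),\qquad y,\sigma\in\R^d .
\end{equation}
Thus $g_{y,\sigma}$ sits at time $y$ and frequency $\Psi(\sigma)$. Given a function space $Y$ on phase space, the coorbit space $\Co Y$ consists of those $f$ for which $(y,\sigma)\mapsto\langle f,g_{y,\sigma}\rangle$ belongs to $Y$.

The main theorem of \cite{HV}, Theorem~7.1, concerns Banach spaces $Y$ whose weights have integer order $a$ in the time variable. (This order is called $p$ in \cite{HV}.) It assumes that $\Phi$ is $(d+a+1)$-admissible, which is a uniform $C^{d+a+2}$ condition, and that $a=0$ unless $\mathrm D\Phi$ is bounded. It provides prototypes for which $\Co Y$ is a Banach space and every sufficiently fine sampling of \eqref{eq:atoms} is a Banach frame decomposition of $\Co Y$.

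\subsection{Contribution}

We determine how much regularity this theorem needs, and when it needs fine sampling. The positive results are collected in Theorem~\ref{thm:main}. They hold for every nonzero smooth prototype whose derivatives decay faster than all exponentials.

\smallskip\noindent\textbf{Regularity.} For $Y=L^{p,q}_\kappa$ with $0<p,q\le\infty$ and real $a\ge0$, it suffices that $\Phi$ is uniformly of class $C^s$ with
\begin{equation}\label{eq:threshold}
 s>a+d\,\Big|\frac1p-\frac12\Big| .
\end{equation}
For the general solid spaces of \cite{HV}, $s>a+d/2$ suffices. The order of admissibility thus drops from $d+a+1$ to $\lfloor a+d/2\rfloor$. Theorem~\ref{thm:sharp1} shows that the discretization fails below the threshold \eqref{eq:threshold}, and also at the threshold if $p\ne2$. For $s\le a+d/2$ it gives a warping function for which \emph{no} nonzero prototype satisfies the integrability condition of coorbit theory.

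\smallskip\noindent\textbf{Weights.} We measure time differences at the local scale of the atoms. This class of weights contains that of \cite{HV} and requires no bound on $\mathrm D\Phi$. A relaxation of this kind is suggested in \cite[Section~9]{HV}.

\smallskip\noindent\textbf{Density.} Suppose that the control weight, which bounds the variation of $A$ and of the weights in $\sigma$, is subexponential. Then \emph{every} subfamily of \eqref{eq:atoms} that is a Hilbert space frame is a Banach frame decomposition of $\Co Y$, with its canonical dual. This applies in every dimension to the warping functions that generate $\alpha$-modulation spaces with $\alpha<1$; see \cite[Section~8.3]{HV} and \cite{HV2}. Conversely, Theorem~\ref{thm:sharp2} gives a counterexample for every $\Phi$ with $s>d/2$ and every control weight that is not subexponential.

\smallskip
Under \eqref{eq:threshold} the reproducing kernel need not be integrable, so the abstract theory used in \cite{HV} is unavailable. We instead approximate the frame operator by band operators in the $L^2$ operator norm. Passing from $L^2$ to $Y$ costs a power of the bandwidth, and that power is the right-hand side of \eqref{eq:threshold}.

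\subsection{Related work: Coorbit and decomposition spaces}

The sequel \cite{HV2} identifies warped coorbit spaces with decomposition spaces, for $1\le p,q\le\infty$ and smooth $(d+1)$-admissible $\Phi$. Coorbit theory for continuous frames is due to Fornasier and Rauhut \cite{FR}. It was extended to quasi-Banach spaces in \cite{KSU}, and non-integrable kernels on groups are treated in \cite{D+}.

For systems generated by affine images of a prototype, Voigtlaender \cite{Vo} constructs Banach frames of decomposition spaces for all $0<p,q\le\infty$. Romero, van Velthoven and Voigtlaender \cite{RVV1} prove invertibility of the frame operator for $1\le p,q\le\infty$. Both results require sufficiently fine lattices. For $\alpha$-modulation spaces on the line, Fornasier \cite{Fo} obtains Banach frames by perturbing band-limited systems.

\subsection{Related work: Localized frames}

For well-localized Gabor frames, the frame property in $L^2$ is known to be enough \cite{Gr}. This rests on inverse-closed matrix algebras \cite{Ja,GL}, where subexponential growth of weights is the familiar Gelfand--Raikov--Shilov condition. For wavelets the corresponding statement is false, by examples of Tchamitchian and Lemari\'e; see \cite[Chapter~4]{Me} and the discussion in \cite{RVV1}.

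We borrow several ideas. Describing off-diagonal decay by approximation with band matrices follows Gr\"ochenig and Klotz \cite{GK}. Localization of the duals of almost tight frames is the method of \cite{RVV2,VV} on groups. The exponent $d|1/p-1/2|$, and the use of chirps to show that it is sharp, are classical for Fourier multipliers. Finally, Theorem~\ref{thm:sharp2} adapts the device in the wavelet counterexamples of subtracting a multiple of a copy of the generator at another scale.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} introduces the warping functions and spaces. Section~\ref{sec:band} proves an inversion theorem for localized operators, and Section~\ref{sec:kernel} shows that the reproducing kernel is localized. Sampling estimates in $L^2$ follow in Section~\ref{sec:sampling}. The main theorem is proved in Section~\ref{sec:main}, and the counterexamples are in Section~\ref{sec:sharp}.

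\subsection{Notation and fundamental definitions}

We put $Q=[0,1)^d$ and write $B_r(x)$ for open balls, with $B_r=B_r(0)$. The inverse Fourier transform of $h$ is $\check h$. For integer $s$, the space $C^s$ consists of the functions with bounded continuous derivatives up to order $s$. For other $s$ it is the usual H\"older space.

Phase space is $\Lambda=\R^d\times\R^d$ with the measure $d\lambda=w(\sigma)\,dy\,d\sigma$. Under $\sigma\mapsto\Psi(\sigma)$, this is the Lebesgue measure on $\R^d\times D$ used in \cite{HV}. We write $|U|$ for the measure of $U\subset\Lambda$. The quasi-norm of $L^{p,q}_\kappa$ is the $L^q(w\,d\sigma)$ quasi-norm of $\sigma\mapsto\|(\kappa F)(\cdot,\sigma)\|_{L^p}$.

Let $\Theta$ be the set of nonzero smooth $\theta$ with $|\partial^\alpha\theta|\lesssim_{\alpha,N}e^{-N|\cdot|}$ for all $\alpha$ and $N$. It contains the Gaussians and the nonzero elements of $C_c^\infty(\R^d)$. Let $\Hil$ be the space of $L^2$ functions with spectrum in $D$, and put $V_\theta f(\lambda)=\langle f,g_\lambda\rangle$. Plancherel's theorem gives $\|V_\theta f\|_{L^2(\Lambda)}=\|\theta\|_2\|f\|_2$ for $f\in\Hil$.

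\section{Warping functions, function spaces and cells}\label{sec:prelim}

\begin{definition}
A continuous, submultiplicative, radially increasing function $v:\R^d\to[1,\infty)$ is a \emph{control weight} for $\Phi$ if
\[
 \|A(\tau)^{-1}A(\tau+\upsilon)\|\le v(\upsilon)\qquad(\tau,\upsilon\in\R^d).
\]
For $s\ge1$, we call $\Phi$ \emph{$C^s$-admissible} if it has a control weight and the maps $\upsilon\mapsto A(\tau)^{-1}A(\tau+\upsilon)$, $\tau\in\R^d$, are bounded in $C^{s-1}(B_1)$.
\end{definition}

Up to a constant factor in $v$, the $k$-admissibility of \cite[Definition~4.2]{HV} is the same as $C^{k+1}$-admissibility. We regard $v$ also as a function on $[0,\infty)$. Submultiplicativity gives $v(t)\lesssim e^{\gamma t}$ for some $\gamma>0$. We call $v$ \emph{subexponential} if this holds for every $\gamma>0$. Otherwise, Fekete's lemma gives $v(t)\ge e^{\gamma t}$ for some $\gamma>0$ and all $t$. We shall often use
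\begin{equation}\label{eq:moderate}
 |A^T(\sigma)y|\le v(\sigma-\tau)\,|A^T(\tau)y|,\qquad w(\sigma)\le v(\sigma-\tau)^d\,w(\tau).
\end{equation}

For $a\ge0$, set
\[
 m_a\big((y,\sigma),(z,\tau)\big)=\big(1+|A^T(\sigma)(y-z)|+|A^T(\tau)(y-z)|\big)^a\,v(\sigma-\tau).
\]
The Schur norm of a kernel is the larger of the essential suprema of its absolute row and column integrals. The class $\mathcal A_m$ consists of the kernels $H$ on $\Lambda$ for which $mH$ has finite Schur norm. The norm of $\mathcal B_m$ is obtained by taking the Schur norm of $mH$ first in $(y,z)$, and then in $(\sigma,\tau)$ with respect to $w\,d\sigma$; see \cite[Definition~2.8]{HV}.

\begin{definition}\label{def:Y}
A function space $Y$ on $\Lambda$ is \emph{controlled by $v$}, with \emph{index} $s_Y$, in either of the following cases.
\begin{itemize}
\item[(L)] $Y=L^{p,q}_\kappa$, where $0<p,q\le\infty$ and $\kappa(\lambda)\lesssim m_a(\lambda,\lambda')\kappa(\lambda')$. Here $s_Y=a+d|1/p-1/2|$.
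\item[(B)] $Y\subset L^1_{\rm loc}$ is a solid Banach space that contains the bounded compactly supported functions, and $\|H\|_{Y\to Y}\lesssim\|H\|_{\mathcal B_{m_a}}$ for all $H\in\mathcal B_{m_a}$. Here $s_Y=a+d/2$.
\end{itemize}
\end{definition}

The spaces in \cite[Theorem~7.1]{HV} are of type (B). Indeed, the weight there is at most $(1+|y-z|)^av_1(\sigma-\tau)$, with $a=0$ unless $\mathrm D\Phi=A^{-1}\circ\Phi$ is bounded. It is therefore $\lesssim m_a$ once $v$ is enlarged to dominate $v_1$.

Multiplying $v$ by $1+|\cdot|$ preserves subexponential growth and enlarges the class of spaces. In Sections~\ref{sec:prelim}--\ref{sec:main} we therefore assume that control weights satisfy $v\ge1+|\cdot|$, and we fix a $C^s$-admissible $\Phi$.

Write $A_k=A(k)$ and $w_k=w(k)$. For $j=(n,k)\in J:=\Z^d\times\Z^d$, put
\[
 x_j=A_k^{-T}n,\qquad U_j=(x_j+A_k^{-T}Q)\times(k+Q).
\]
These \emph{cells} partition $\Lambda$, and $|U_j|\asymp1$. We call $k$ the \emph{level} of $j$. Let $Y^\flat$ be the sequence space with quasi-norm $\|\sum_j|c_j|\one_{U_j}\|_Y$. For type (L),
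\begin{equation}\label{eq:lpq}
 \|c\|_{Y^\flat}\asymp\big\|\big(\kappa(x_j,k)\,w_k^{1/q-1/p}c_j\big)_j\big\|_{\ell^{p,q}},
\end{equation}
where the inner norm is taken over $n$. Given Banach spaces $E=(E_j)_{j\in J}$, let $Y^\flat(E)$ be the complete space of families $(f_j)$ with $f_j\in E_j$ and $(\|f_j\|)_j\in Y^\flat$. We write $Y^\flat(L^2)$ when $E_j=L^2(U_j)$, and $Y^\flat(C_b)$ when $E_j$ is the space of bounded continuous functions on $U_j$.

A \emph{test weight} is a function
\[
 u(y,\sigma)=(1+|A^T(\sigma)y|)^b\,v_*(\sigma),
\]
where $0\le b<s$ and $v_*$ is any control weight. Put $Z_u=L^2_{1/u}(\Lambda)$. By \eqref{eq:moderate}, this space is of type (L) and index $b$, and it is controlled by $v_*^{1+b}$. On $U_{n,k}$ we have $u\asymp(1+|n|)^bv_*(k)$, and so $Z_u^\flat(L^2)=Z_u$. Any two test weights are dominated by a third.

\section{Inversion of localized operators}\label{sec:band}

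In this section, $\|T\|$ denotes the norm of an operator $T:\ell^2(E)\to\ell^2(E')$.

\begin{definition}
Let $M\ge0$ and $R\ge1$. The operator $T$ has \emph{width} $(M,R)$ if its block $T_{jj'}$, for $j=(n,k)$ and $j'=(n',k')$, vanishes unless
\[
 |k-k'|\le M,\qquad |A_k^T(x_j-x_{j'})|\le R,\qquad |A_{k'}^T(x_j-x_{j'})|\le R .
\]
It is \emph{localized with bounds $B$} if it is a countable sum of operators $T_\iota$ of widths $(M_\iota,R_\iota)$ such that
\[
 \sum_\iota e^{NM_\iota}R_\iota^t\,\|T_\iota\|\le B(N,t)<\infty\qquad\text{for all }N\ge0,\ 0\le t<s .
\]
\end{definition}

By \eqref{eq:moderate}, a product of operators of widths $(M_1,R_1),\dots,(M_n,R_n)$ has width
\begin{equation}\label{eq:product}
 \big(M,\ v(M)(R_1+\dots+R_n)\big),\qquad M=M_1+\dots+M_n .
\end{equation}
Since $v$ grows at most exponentially, sums, products and Hilbert space adjoints of localized operators are localized. Their bounds depend only on the bounds of the given operators.

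The goal of this section is the following result. The action of $T$ on $Y^\flat(E)$ is explained in Lemma~\ref{lem:bounded}.

\begin{theorem}\label{thm:inversion}
Let $Y$ be controlled by $v$ with $s_Y<s$, and fix bounds $B$. There are $\rho_0,\rho_1\in(0,1)$ and $C>0$ such that every operator $T$ on $\ell^2(E)$ that is localized with bounds $B$ and has $\|T\|\le\rho_0$ satisfies
\[
 \|T^n\|_{Y^\flat(E)\to Y^\flat(E)}\le C\rho_1^n\qquad(n\in\N).
\]
The number $\rho_0$ depends on $Y$ only through $v,a,p,q$. If $v$ is subexponential, then $\rho_0\in(0,1)$ may be chosen arbitrarily.
\end{theorem}

\subsection{Band operators}

An operator of finite width has finitely many nonzero blocks in each row, so it acts on arbitrary families.

\begin{lemma}\label{lem:band}
Let $Y$ be controlled by $v$. There is $c=c(d,a,p,q)$ such that every $T$ of width $(M,R)$ satisfies
\[
 \|T\|_{Y^\flat(E)\to Y^\flat(E')}\lesssim v(M)^c\,R^{s_Y}\,\|T\| .
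\]
\end{lemma}

\begin{proof}
Given $f$, write $f_j=\|f_j\|e_j$ with $\|e_j\|\le1$. Choose functionals $\phi_j$ of norm at most one with $\phi_j((Tf)_j)=\|(Tf)_j\|$. The scalar matrix $(\phi_j(T_{jj'}e_{j'}))$ has width $(M,R)$ and norm at most $\|T\|$, and it maps $(\|f_j\|)$ to $(\|(Tf)_j\|)$. We may thus assume that $T$ is a scalar matrix.

\emph{Type (L).} Fix levels with $|k-k'|\le M$, and tile $\R^d$ by translates of $R\,A_{k'}^{-T}Q$. Group the indices $j$ of these two levels according to the tile containing $x_j$. Each group has at most $N\asymp(v(M)R)^d$ elements, and $T$ couples it only to the groups of boundedly many nearby tiles. Comparing $\ell^p$ with $\ell^2$ on the input groups and on the output group costs a total factor
\[
 \lesssim N^{(1/2-1/p)_+}N^{(1/p-1/2)_+}=N^{|1/p-1/2|}.
\]
On the union of these groups, the weight in \eqref{eq:lpq} varies by a factor $\lesssim R^av(M)^{c'}$. Summing over the tiles gives the asserted bound for the block from level $k'$ to level $k$. Now take the $\ell^q$ quasi-norm in $k$ for fixed $k-k'$. There are $\lesssim v(M)^d$ values of $k-k'$, and summing over them costs another power of $v(M)$.

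\emph{Type (B).} Put $H=\sum_{j,j'}|T_{jj'}|\,|U_{j'}|^{-1}\one_{U_j}\otimes\one_{U_{j'}}$. Then $H(\sum|c_j|\one_{U_j})$ dominates $\sum|(Tc)_j|\one_{U_j}$. Each row and each column of $T$ has $\ell^2$ norm at most $\|T\|$, and has $\lesssim R^d$ nonzero entries on each level. Hence, for $\sigma\in k+Q$ and $\tau\in k'+Q$, the Schur norm of $H$ in $(y,z)$ is $\lesssim R^{d/2}\|T\|\max\{w_k^{-1},w_{k'}^{-1}\}$. On the support of $H$ we have $|k-k'|\le M$ and $m_a\lesssim R^av(M)^{a+1}$. By \eqref{eq:moderate}, $\|H\|_{\mathcal B_{m_a}}\lesssim v(M)^{a+1+2d}R^{a+d/2}\|T\|$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $Y$ be controlled by $v$ with $s_Y<s$.
\begin{enumerate}
\item There is a test weight $u_0$, whose factor $v_*$ is a power of $v$, such that $Y^\flat\hookrightarrow Z_{u_0}^\flat$. It depends only on $v,s,d,a,p,q$.
\item A localized operator $T$ extends continuously to every $Z_u^\flat(E)$, and these extensions are consistent. They restrict to a bounded operator $Y^\flat(E)\to Y^\flat(E')$ of norm $\lesssim B(N,t)$, where $N$ and $t$ do not depend on $T$.
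\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the matrices whose only nonzero row has index $(0,0)$ and is supported in $\{(n,k):|n|\le R\}$, for a fixed $k$. They have width $(|k|,v(k)R)$. Lemma~\ref{lem:band} therefore gives
\[
 \Big(\sum_{|n|\le R}|f_{n,k}|^2\Big)^{1/2}\lesssim v(k)^{c+s_Y}R^{s_Y}\|f\|_{Y^\flat}.
\]
Take $s_Y<b<s$ and $v_*=v^{c+s_Y+d+1}$, and sum over dyadic $R$ and over $k$.

(2) Collect the $T_\iota$ with $m\le M_\iota<m+1$ and $2^\nu\le R_\iota<2^{\nu+1}$. Their sum has width $(m+1,2^{\nu+1})$ and norm at most $B(N,t)e^{-Nm}2^{-\nu t}$. Take $s_Y<t<s$ and $N$ large. By Lemma~\ref{lem:band}, the series over $m$ and $\nu$ converges geometrically in the operator quasi-norm on $Y^\flat$. The same argument applies to each $Z_u^\flat$, in which the finitely supported families are dense. The limits agree because the partial sums do.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inversion}}

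Fix $s_Y<t<s$. We choose $N>0$, $0<\eps<1-s_Y/t$ and $\rho_0<\rho<1$ so that, with $B_0=\max\{1,B(N,t)\}$,
\begin{equation}\label{eq:choices}
 v(M)^{c+s_Y}\lesssim e^{\eps NM}\qquad\text{and}\qquad \rho^{1-\eps}B_0^{\eps}<1 .
\end{equation}
For general $v$, fix $\eps$, then take $N$ large, then take $\rho$ small, and set $\rho_0=\rho/2$. If $v$ is subexponential and $\rho_0<1$ is given, take any $\rho\in(\rho_0,1)$, set $N=1$, and take $\eps$ small.

Let $T_{[\nu]}$ be the sum of the $T_\iota$ with $R_\iota\le e^\nu$. Then $\|T-T_{[\nu]}\|\le B_0e^{-t\nu}$. So there is $\nu_0\in\N$, independent of $T$, such that $\|T_{[\nu]}\|\le\rho$ for $\nu\ge\nu_0$. For these $\nu$, telescoping gives
\[
 \|T^n-T_{[\nu]}^n\|\le n\rho^{n-1}B_0e^{-t\nu}.
\]
Fix $n$ and define $L_\nu$ by $e^{NL_\nu}=(B_0/\rho)^ne^{t\nu}$. Expand $T_{[\nu]}^n$ into products $T_{\iota_1}\cdots T_{\iota_n}$, and let $P_\nu$ be the sum of those with $M_{\iota_1}+\dots+M_{\iota_n}\le L_\nu$. The omitted products have total norm at most $B_0^ne^{-NL_\nu}=\rho^ne^{-t\nu}$. Hence $\|T^n-P_\nu\|\lesssim n\rho^ne^{-t\nu}$.

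Put $P_{\nu_0-1}=0$ and recall that $\|T^n\|\le\rho^n$. Then $\|P_\nu-P_{\nu-1}\|\lesssim n\rho^ne^{-t\nu}$ for all $\nu\ge\nu_0$. By \eqref{eq:product}, this difference has width $(L_\nu,\,nv(L_\nu)e^\nu)$. Lemma~\ref{lem:band} and \eqref{eq:choices} give
\begin{align*}
 \|P_\nu-P_{\nu-1}\|_{Y^\flat(E)\to Y^\flat(E)}
 &\lesssim n^{1+s_Y}\rho^n\,e^{-(t-s_Y)\nu}\,v(L_\nu)^{c+s_Y}\\
 &\lesssim n^{1+s_Y}\big(\rho^{1-\eps}B_0^\eps\big)^n\,e^{-(t-s_Y-\eps t)\nu}.
\end{align*}
The $P_\nu$ exhaust the expansion that exhibits $T^n$ as a localized operator. By Lemma~\ref{lem:bounded}(2), they converge to $T^n$ as operators on $Y^\flat(E)$. Summing the geometric series in $\nu$ proves the theorem, with any $\rho_1\in(\rho^{1-\eps}B_0^\eps,1)$. \qed

\section{Localization of the reproducing kernel}\label{sec:kernel}

The regularity of $\Phi$ enters through the next theorem, whose proof closes this section.

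\begin{theorem}\label{thm:kernel}
For $\theta_1,\theta_2\in\Theta$, the operator $K_{\theta_1,\theta_2}=V_{\theta_1}V_{\theta_2}^*$ is localized as an operator from $L^2(\Lambda)=\ell^2(L^2)$ to $\ell^2(C_b)$.
\end{theorem}

Put $\varphi_{\sigma,\tau}=\overline{\theta_1(\Phi-\sigma)}\,\theta_2(\Phi-\tau)$, extended by zero outside $D$. Taking Fourier transforms in $y$ shows that
\begin{equation}\label{eq:K}
 K_{\theta_1,\theta_2}F(\cdot,\sigma)=w(\sigma)^{-1/2}\int_{\R^d}w(\tau)^{1/2}\,\check\varphi_{\sigma,\tau}*F(\cdot,\tau)\,d\tau .
\end{equation}

\subsection{Normalized coordinates}

Let $r=1/v(1)$ and $\Psi_\tau(\upsilon)=A(\tau)^{-1}(\Psi(\tau+\upsilon)-\Psi(\tau))$.

\begin{lemma}\label{lem:chart}
We have $|\Psi_\tau(\upsilon)|\le|\upsilon|v(\upsilon)$ and $B_r\subset\Psi_\tau(B_1)$. If $h\in C_c^\infty(B_{r^2/2}(\tau))$, then $\zeta\mapsto h(\Phi(\Psi(\tau)+A(\tau)\zeta))$, extended by zero, has $C^s(\R^d)$ norm $\lesssim\|h\|_{C^{\lceil s\rceil}}$, uniformly in $\tau$.
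\end{lemma}

\begin{proof}
Both $\mathrm D\Psi_\tau(\upsilon)$ and its inverse have norm at most $v(\upsilon)$, which gives the first bound. Let $F_\tau=\Psi_\tau^{-1}$, and let $\zeta$ be a point nearest to $0$ in the complement of $\Psi_\tau(B_1)$. Then $|F_\tau(\zeta)|=1$, and $\|\mathrm DF_\tau\|\le v(1)$ on the segment $[0,\zeta]$. Hence $|\zeta|\ge r$.

The matrices $(\mathrm D\Psi_\tau)^{-1}$ are bounded in $C^{s-1}(B_1)$. The identity $\mathrm DF_\tau=(\mathrm D\Psi_\tau)^{-1}\circ F_\tau$ and induction on the order then bound $F_\tau$ in $C^s(B_r)$. The function in the statement is $h(\tau+F_\tau)$, and it is supported in $B_{r/2}$. The chain rule completes the proof.
\end{proof}

\begin{lemma}\label{lem:symbol}
Let $\psi^k_{\sigma,\tau}(\zeta)=\varphi_{\sigma,\tau}(\Psi(k)+A_k\zeta)$. For all $\alpha,\beta,N$,
\[
 \|\zeta^\beta\partial_\sigma^\alpha\psi^k_{\sigma,\tau}\|_{C^s(\R^d)}\lesssim e^{-N|k-\tau|}\qquad(k\in\Z^d,\ \sigma\in k+\overline Q,\ \tau\in\R^d).
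\]
\end{lemma}

\begin{proof}
Take a partition of unity $\sum_\upsilon\chi(\cdot-\upsilon)=1$, where $\upsilon$ runs over a fine lattice and $\chi\in C_c^\infty(B_{r^2/2})$. For every $N'$, the function
\[
 h_\upsilon=\chi(\cdot-\upsilon)\,\partial_\sigma^\alpha\overline{\theta_1(\cdot-\sigma)}\,\theta_2(\cdot-\tau)
\]
has $C^{\lceil s\rceil}$ norm $\lesssim e^{-N'(|\upsilon-k|+|\upsilon-\tau|)}$. Apply Lemma~\ref{lem:chart} at $\upsilon$. The affine change from the coordinates at $\upsilon$ to those at $k$ has linear part $A(\upsilon)^{-1}A_k$, so it costs a factor $\lesssim v(\upsilon-k)^s$. On the support of the resulting function we have $|\zeta|\lesssim v(\upsilon-k)^2$, so multiplication by $\zeta^\beta$ costs $\lesssim v(\upsilon-k)^{2|\beta|}$. These factors grow at most exponentially. Take $N'$ large and sum over $\upsilon$.
\end{proof}

For a function $G$ on $\Lambda$, put
\[
 G^{(k)}(x,\sigma)=e^{-2\pi\ii\Psi(k)\cdot A_k^{-T}x}\,G(A_k^{-T}x,\sigma).
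\]
In the variables $(x,\sigma)$, the cell $U_{n,k}$ is a unit cube. Suppose that $G(\cdot,\sigma)$ has Fourier transform $\varphi_\sigma\hat h$, and write $\zeta_k(\xi)=A_k^{-1}(\xi-\Psi(k))$. Then Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
 \int|\partial_x^\beta\partial_\sigma^\alpha G^{(k)}(x,\sigma)|^2\,dx=w_k\int\big|(2\pi\zeta_k(\xi))^\beta\,\partial_\sigma^\alpha\varphi_\sigma(\xi)\,\hat h(\xi)\big|^2\,d\xi .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:kernel}}

Let $\chi_0\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and put $\chi_\nu=\chi_0(2^{-\nu}\cdot)-\chi_0(2^{1-\nu}\cdot)$ for $\nu\ge1$. For $l\in\Z^d$ and $\nu\ge0$, define $K^{l,\nu}$ by modifying \eqref{eq:K} as follows. When $\sigma\in k+Q$, integrate only over $\tau\in k-l+Q$, and multiply $\check\varphi_{\sigma,\tau}(y)$ by $\chi_\nu(A_k^Ty)$. By \eqref{eq:moderate}, $K^{l,\nu}$ has width $(|l|,\,C2^\nu v(l)^2)$.

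The modification replaces $\psi=\psi^k_{\sigma,\tau}$ by $\psi*\hat\chi_\nu$, and
\[
 \zeta^\beta(\psi*\hat\chi_\nu)=\sum_{\beta'\le\beta}\binom{\beta}{\beta'}(\zeta^{\beta-\beta'}\psi)*(\zeta^{\beta'}\hat\chi_\nu).
\]
For $\nu\ge1$, all moments of $\zeta^{\beta'}\hat\chi_\nu$ vanish, and $\int|\zeta|^s|\zeta^{\beta'}\hat\chi_\nu|\,d\zeta\lesssim2^{-\nu s}$. Taylor's formula and Lemma~\ref{lem:symbol} give, for all $\nu\ge0$,
\[
 \|\zeta^\beta\partial_\sigma^\alpha(\psi*\hat\chi_\nu)\|_\infty\lesssim2^{-\nu s}e^{-N|l|}.
\]
Fix $\tau$, and let $G(\cdot,\sigma)$ be the convolution of $F(\cdot,\tau)$ with the modified kernel. Apply the Sobolev embedding $H^{d+1}\subset C_b$ to $G^{(k)}$ on each unit cube of $\R^{2d}$, and then use \eqref{eq:plancherel}. This yields
\[
 \Big(\sum_n\sup_{U_{n,k}}|G|^2\Big)^{1/2}\lesssim w_k^{1/2}\,2^{-\nu s}e^{-N|l|}\,\|F(\cdot,\tau)\|_2 .
\]
The factor $w_k^{1/2}$ cancels against $w(\sigma)^{-1/2}$ in \eqref{eq:K}. Use the Minkowski and Cauchy--Schwarz inequalities in $\tau$, then square and sum over $k$. We obtain $\|K^{l,\nu}\|\lesssim_N2^{-\nu s}e^{-N|l|}$ for every $N$. Since $\sum_\nu\psi*\hat\chi_\nu=\psi$ uniformly, the $K^{l,\nu}$ sum to $K_{\theta_1,\theta_2}$. The series in the definition of localization converges for all $t<s$. \qed

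\section{Sampling on the coverings induced by $\Phi$}\label{sec:sampling}

Fix $\theta\in\Theta$ with $\|\theta\|_2=1$. For $0<\delta\le1$, put $\delta'=\delta/\sqrt d$. The \emph{$\delta$-fine covering} of \cite[Definition~5.1]{HV} consists of the sets
\[
 V_i^\delta=A^{-T}(\delta'i_2)B_\delta(\delta'i_1)\times B_\delta(\delta'i_2),\qquad i=(i_1,i_2)\in\Z^d\times\Z^d .
\]
The boxes $\tilde V_i=A^{-T}(\delta'i_2)\,\delta'(i_1+Q)\times\delta'(i_2+Q)\subset V_i^\delta$ partition $\Lambda$.

For a family $\Gamma=(\lambda_i)$ in $\Lambda$ and weights $\mu_i>0$, write
\[
 S_\mu f=\sum_i\mu_i\langle f,g_{\lambda_i}\rangle g_{\lambda_i},\qquad L(\mu)=\sup_j\sum_{i:\,\lambda_i\in U_j}\mu_i .
\]
We call $\Gamma$ \emph{relatively separated} if the number of its points in a cell is uniformly bounded. In that case, $Y^\flat(\Gamma)$ denotes the sequence space with quasi-norm $\|\sum_i|c_i|\one_{U(\lambda_i)}\|_Y$, where $U(\lambda)$ is the cell containing $\lambda$.

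\begin{proposition}\label{prop:L2}
\begin{enumerate}
\item Let $\lambda_i=(y_i,\sigma_i)\in V_i^\delta$ be arbitrary, and put $\mu_i=\delta'^{2d}w(\sigma_i)/w(\delta'i_2)$. Then $L(\mu)\le C$ and $\|I-S_\mu\|_{\Hil\to\Hil}\le C\delta$, with $C$ independent of $\delta$ and of the points.
\item If $(g_\lambda)_{\lambda\in\Gamma}$ is a Bessel family, then $\Gamma$ is relatively separated.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\in\Hil$ and $G=w^{1/2}V_\theta f$. Suppose that $\lambda\in U_j$, where $j=(n,k)$, and that $\lambda,\lambda'$ lie in a common set $V_i^\delta$. In the variables $(A_k^Ty,\sigma)$, these two points have distance $\lesssim\delta$ and lie in a ball of fixed radius $C_0$ around $(n,k)$. Let $w_k^{1/2}\gamma_j$ be the supremum of $|\nabla G^{(k)}|$ on this ball. Then
\begin{equation}\label{eq:osc}
 \big||G(\lambda)|-|G(\lambda')|\big|\lesssim\delta\,w_k^{1/2}\gamma_j .
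\end{equation}
By Lemma~\ref{lem:chart}, $|\zeta_k(\xi)|\le v(\Phi(\xi)-k)^2$. The Sobolev embedding and \eqref{eq:plancherel} therefore give
\[
 \sum_j\gamma_j^2\lesssim\sum_{|\alpha|+|\beta|\le d+2}\sum_k\int_{B_{C_0}(k)}\int_D|\zeta_k(\xi)|^{2|\beta|}\,|\partial^\alpha\theta(\Phi(\xi)-\sigma)|^2\,|\hat f(\xi)|^2\,d\xi\,d\sigma\lesssim\|f\|_2^2 .
\]

(1) In $L^2(dy\,d\sigma)$, the function $G$ has norm $\|f\|_2$, and $\sum_i|G(\lambda_i)|\one_{\tilde V_i}$ has norm $\langle S_\mu f,f\rangle^{1/2}$. The cell $U_j$ has $dy\,d\sigma$-measure $w_k^{-1}$. By \eqref{eq:osc}, the two norms thus differ by $\lesssim\delta\|f\|_2$, which bounds $\|I-S_\mu\|$. Moreover, $\mu_i\asymp|\tilde V_i|$. The disjoint boxes $\tilde V_i$ with $\lambda_i\in U_j$ lie in the ball above, whose $d\lambda$-measure is bounded. This bounds $L(\mu)$.

(2) By \eqref{eq:moderate}, $\|g_\lambda\|_2\asymp1$. For $f=g_\lambda$ we therefore have $|G(\lambda)|\asymp w_k^{1/2}$ and $\gamma_j\lesssim1$. For a small fixed $\delta$, \eqref{eq:osc} gives $|\langle g_\lambda,g_{\lambda'}\rangle|\gtrsim1$ whenever $\lambda$ and $\lambda'$ share a set $V_i^\delta$. The Bessel inequality then bounds the number of points in each $V_i^\delta$. Every cell is covered by boundedly many of these sets.
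\end{proof}

\begin{lemma}\label{lem:points}
Let $Y$ be controlled by $v$, and fix $\delta$.
\begin{enumerate}
\item Uniformly over all choices of $\lambda_i\in V_i^\delta$,
\[
 \|c\|_{Y^\flat(\Gamma)}\asymp\Big\|\sum_i|c_i|\one_{\tilde V_i}\Big\|_Y\asymp\Big\|\sum_i|c_i|\one_{V_i^\delta}\Big\|_Y .
\]
\item For every $F\in Y$ there are points $\lambda_i\in V_i^\delta$ with $\|(F(\lambda_i))_i\|_{Y^\flat(\Gamma)}\lesssim\|F\|_Y$.
\end{enumerate}
\end{lemma}

Since $|V_i^\delta|\asymp_\delta1$, part (1) shows that $Y^\flat(\Gamma)$ coincides with both sequence spaces $Y^\flat$ and $Y^\sharp$ used in \cite{HV}.

\begin{proof}
\emph{Type (L).} The sets $U(\lambda_i)$, $\tilde V_i$ and $V_i^\delta$ are product sets, and each of the three families has bounded overlap. Their factors have measures comparable to $w(\delta'i_2)^{-1}$ and $w(\delta'i_2)$, and $\kappa\asymp\kappa(\lambda_i)$ on them. For fixed $i_2$, only boundedly many frequency factors occur. Hence all three quasi-norms are comparable to
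\[
 \big\|\big(\kappa(\lambda_i)\,w(\delta'i_2)^{1/q-1/p}c_i\big)_i\big\|_{\ell^{p,q}}.
\]
For (2), first choose $\sigma\in\delta'(i_2+Q)$ at which $\|(\kappa F)(\cdot,\sigma)\|_p$ is at most its $q$-th power mean over that cube. Then choose $y_i$ in the time factor of $\tilde V_i$ at which $|\kappa F|(\cdot,\sigma)$ is at most its $p$-th power mean over that factor. For infinite exponents, use essential suprema. The points $\lambda_i=(y_i,\sigma)$ give the estimate.

\emph{Type (B).} Let $(O_i)$ and $(O_i')$ be any two of the three families, possibly equal. The kernel $\sum_i|O_i'|^{-1}\one_{O_i}\otimes\one_{O_i'}$ is bounded, and it is supported where $|\sigma-\tau|+|A^T(\sigma)(y-z)|\lesssim1$. It therefore lies in $\mathcal B_{m_a}$, which proves (1). For (2), choose $\lambda_i\in\tilde V_i$ at which $|F|$ is at most its mean over $\tilde V_i$, and use the kernel with $O_i=O_i'=\tilde V_i$.
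\end{proof}

\section{Coorbit spaces and their discretization}\label{sec:main}

Keep $\theta\in\Theta$ with $\|\theta\|_2=1$, and write $V=V_\theta$ and $K=VV^*$. For a test weight $u$, let $\Res_u$ be the completion of $\Hil$ in the norm $\|Vf\|_{Z_u}$. By Theorem~\ref{thm:kernel} and Lemma~\ref{lem:bounded}, $K$ is a bounded projection on $Z_u$, with values in $Z_u^\flat(C_b)$. Thus $V$ identifies $\Res_u$ with the space $KZ_u$ of continuous functions, and $V^*$ extends to a bounded map $Z_u\to\Res_u$. Since $V_{\theta'}=K_{\theta',\theta}V$, the space $\Res_u$ does not depend on the prototype.

The spaces $\Res_u$ increase with $u$, and we take their union $\Res$ as the reservoir. For $f\in\Res$ we write $\langle f,g_\lambda\rangle=Vf(\lambda)$, and we define
\[
 \Co Y=\{f\in\Res:Vf\in Y\},\qquad\|f\|_{\Co Y}=\|Vf\|_Y .
\]

Following \cite[Definition~2.1]{HV}, we call $(g_{\lambda_i})$ a \emph{Banach frame decomposition} of $\Co Y$ with dual $(e_i)$ if the following holds. The coefficient maps of both families are bounded from $\Co Y$ to $Y^\flat(\Gamma)$, their synthesis maps are bounded from $Y^\flat(\Gamma)$ to $\Co Y$, and
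\begin{equation}\label{eq:expansion}
 f=\sum_i\langle f,e_i\rangle g_{\lambda_i}=\sum_i\langle f,g_{\lambda_i}\rangle e_i\qquad(f\in\Co Y).
\end{equation}
The synthesis series are required to converge unconditionally in some $\Res_u$. They then converge in $\Co Y$ whenever the finitely supported sequences are dense in $Y^\flat(\Gamma)$, for instance for type (L) with $p,q<\infty$. We use the same terminology for quasi-Banach spaces.

\begin{theorem}\label{thm:main}
Let $\Phi$ be $C^s$-admissible with control weight $v$. Let $Y$ be controlled by $v$ with $s_Y<s$, and let $\theta\in\Theta$.
\begin{enumerate}
\item The space $\Co Y$ is complete, and it is independent of $\theta$ up to equivalent quasi-norms.
\item There is $\delta_0>0$, depending on $Y$ only through $v,a,p,q$, with the following property. For $\delta\le\delta_0$ and arbitrary $\lambda_i\in V_i^\delta$, the family $(g_{\lambda_i})$ is a Banach frame decomposition of $\Co Y$.
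\item Let $v$ be subexponential. If $(g_\lambda)_{\lambda\in\Gamma}$ is any frame for $\Hil$, then $\Gamma$ is relatively separated, and the frame is a Banach frame decomposition of $\Co Y$ with its canonical dual.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\|\theta\|_2=1$. Let $u_0$ be as in Lemma~\ref{lem:bounded}.

\smallskip\noindent\textbf{Step 1 (An auxiliary space).} Let $X$ consist of the $f\in\Res$ with $Vf\in Y^\flat(L^2)$, equipped with the induced quasi-norm. Since $Y^\flat(L^2)\hookrightarrow Z_{u_0}$, we have $X\hookrightarrow\Res_{u_0}$. The map $V$ identifies $X$ with the range of the bounded projection $K$ on $Y^\flat(L^2)$, so $X$ is complete. For $\theta'\in\Theta$, Theorem~\ref{thm:kernel} and Lemma~\ref{lem:bounded} give
\[
 \|V_{\theta'}f\|_Y\le\|K_{\theta',\theta}Vf\|_{Y^\flat(C_b)}\lesssim\|f\|_X .
\]
Hence $X$ does not depend on $\theta$, and $X\hookrightarrow\Co Y$.

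\smallskip\noindent\textbf{Step 2 (The frame operator).} Let $(\Gamma,\mu)$ satisfy $L(\mu)\le L$, and let $u\ge u_0$ be a test weight. Let $E_j$ be the $\ell^2$ space over $\{i:\lambda_i\in U_j\}$ with weights $\mu_i$. Evaluation at the points maps $C_b(U_j)$ to $E_j$ with norm at most $L^{1/2}$. Its composition with $K$ is therefore a localized operator $K_\mu:\ell^2(L^2)\to\ell^2(E)$, whose bounds depend on $(\Gamma,\mu)$ only through $L$. The operators
\[
 C_\mu=K_\mu V:f\mapsto(\langle f,g_{\lambda_i}\rangle)_i,\qquad D_\mu=V^*K_\mu^*:c\mapsto\sum_i\mu_ic_ig_{\lambda_i}
\]
are thus bounded between $X$ and $Y^\flat(E)$, and between $\Res_u$ and $Z_u^\flat(E)$. The latter implies that the series converges unconditionally in $\Res_u$.

We have $S_\mu=D_\mu C_\mu$. The operator
\[
 T=K-K_\mu^*K_\mu=V(I-S_\mu)V^*
\]
is localized, again with bounds depending only on $L$. Moreover, $\|T\|=\|I-S_\mu\|_{\Hil\to\Hil}$ and $V(I-S_\mu)^n=T^nV$. Apply Theorem~\ref{thm:inversion} to $Y$ and to $Z_u$. We obtain $\rho_0=\rho_0(L,u)>0$ such that $\|I-S_\mu\|\le\rho_0$ implies convergence of $\sum_n(I-S_\mu)^n$ on both $X$ and $\Res_u$. Then $S_\mu$ is invertible on both spaces, with bounds uniform in $(\Gamma,\mu)$. If $v$ is subexponential and $u=u_0$, any $\rho_0<1$ will do, because $Z_{u_0}$ is controlled by a power of $v$.

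\smallskip\noindent\textbf{Step 3 (Frame decompositions of $X$).} In the situation of (2), take the weights of Proposition~\ref{prop:L2}(1), and choose $\delta_0$ with $C\delta_0\le\rho_0(C,u_0)$. In the situation of (3), let $b_1\le b_2$ be frame bounds and take $\mu_i=1/b_2$. Then $\|I-S_\mu\|\le1-b_1/b_2<1$, and $L(\mu)<\infty$ by Proposition~\ref{prop:L2}(2).

In both cases Step 2 applies with $u=u_0$. The weights are bounded above and below, so $Y^\flat(E)=Y^\flat(\Gamma)$. Put $e_i=\mu_iS_\mu^{-1}g_{\lambda_i}$, which in (3) is the canonical dual. Its coefficient map is $f\mapsto(\mu_i(C_\mu S_\mu^{-1}f)_i)_i$, and its synthesis map is $S_\mu^{-1}D_\mu$. Both are bounded. The identities \eqref{eq:expansion} are $f=D_\mu C_\mu S_\mu^{-1}f=S_\mu^{-1}D_\mu C_\mu f$.

\smallskip\noindent\textbf{Step 4 ($\Co Y=X$).} Let $f\in\Co Y$, and choose $u\ge u_0$ with $f\in\Res_u$. Take $\delta$ with $C\delta\le\rho_0(C,u)$. Choose points by Lemma~\ref{lem:points}(2) for $F=Vf$, and weights by Proposition~\ref{prop:L2}(1). Then $C_\mu f\in Y^\flat(E)$, and the identity $f=S_\mu^{-1}D_\mu C_\mu f$ holds in $\Res_u$. Its right-hand side belongs to $X$, so $f\in X\subset\Res_{u_0}$. We can now repeat the argument with $u=u_0$ and a value of $\delta$ independent of $f$. This gives $\|f\|_X\lesssim\|Vf\|_Y$. Together with Steps 1 and 3, it proves the theorem.
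\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem~7.1]{HV}, our space $\Co Y$ is the one defined there. By \cite[Theorems~2.13 and~2.14]{HV}, the voice transform maps the latter isometrically onto $\{F\in Y:KF=F\}$, with $K$ acting as an integral operator. Every such $F$ is $O((1+|A^T(\sigma)y|)^av(\sigma)^N)$ for some $N$. It therefore lies in some $Z_u$ with $a+d/2<b<s$. On $Z_u$, our extension of $K$ is given by the same integral, because $F\mapsto KF(\lambda)$ is a bounded functional. So the two spaces have the same image under $V$.
\end{remark}

\begin{corollary}\label{cor:integer}
With $\Co Y$ defined as above, both conclusions of \cite[Theorem~7.1]{HV} hold for all $\theta\in\Theta$ if $(d+a+1)$-admissibility is weakened to $\lfloor a+d/2\rfloor$-admissibility.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to spaces of type (B), with $s=\lfloor a+d/2\rfloor+1$.
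\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

A Banach frame decomposition forces the Gram matrix $(\langle g_{\lambda_{i'}},g_{\lambda_i}\rangle)_{i,i'}$ to be bounded on $Y^\flat(\Gamma)$, however the coorbit space is defined. The first theorem of this section therefore shows that \eqref{eq:threshold} is optimal. With $p=1$, it also shows that the order in Corollary~\ref{cor:integer} cannot be lowered.

\begin{theorem}\label{thm:sharp1}
Let $0<p,q\le\infty$, $a\ge0$ and $1\le s\le a+d|1/p-1/2|$, with $s<a$ if $p=2$. Put $\kappa=(1+|y|)^a$ if $p\le2$, and $\kappa=(1+|y|)^{-a}$ if $p>2$. There is a $C^s$-admissible $\Phi:\R^d\to\R^d$ with constant control weight and $\|\mathrm D\Phi-I\|\le1/2$ that has the following properties.
\begin{enumerate}
\item For every $\theta\in\Theta$ and every $0<\delta\le1$, there are points $\lambda_i\in V_i^\delta$ whose Gram matrix is unbounded on $(L^{p,q}_\kappa)^\flat(\Gamma)$.
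\item If $p=1$, there is no nonzero $\theta\in L^2(\R^d)$ whose reproducing kernel belongs to $\mathcal A_m$, where $m=(1+|y-z|)^a$.
\end{enumerate}
\end{theorem}

The second theorem is a converse to Theorem~\ref{thm:main}(3).

\begin{theorem}\label{thm:sharp2}
Let $\Phi$ be $C^s$-admissible with $s>d/2$, and let $v$ be a control weight that is not subexponential. Then there are $\theta\in C_c^\infty(\R^d)$, a frame $(g_\lambda)_{\lambda\in\Gamma}$ for $\Hil$, and a weight $\kappa=\kappa(\sigma)$ with $\kappa(\sigma)\le v(\sigma-\tau)\kappa(\tau)$, such that
\[
 \inf\Big\{\sup_{\lambda\in\Gamma}\kappa(\lambda)|\langle f,g_\lambda\rangle|\ :\ \|f\|_{\Co L^\infty_\kappa}=1\Big\}=0 .
\]
In particular, no dual family makes this frame a Banach frame decomposition of $\Co L^\infty_\kappa$. If $w$ is not moderate with respect to any subexponential weight, one can take $\kappa=1$.
\end{theorem}

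\subsection{A warping function of critical regularity}

Write $L^p_a$ for $L^p(\R^d)$ with the weight $(1+|x|)^a$. Let $\mathcal W^p_a$ be the space of functions $F$ with $((1+|n|)^a\|F\|_{L^1(n+Q)})_n\in\ell^p(\Z^d)$. Convolution with a Schwartz function maps $\mathcal W^p_a$ boundedly into itself and into $L^p_a$. In this section, $e_1,\dots,e_d$ is the standard basis of $\R^d$.

\begin{lemma}\label{lem:rough}
Let $0<p<2$, $a\ge0$ and $s=a+d(1/p-1/2)\ge1$. There is a real, compactly supported $h\in C^s$ with $\|\nabla h\|_\infty\le1/2$ such that $\Phi=\mathrm{id}+he_1$ has the following property. If $G$ is smooth and bounded and $\partial_1G(0)\ne0$, then $(G\circ\Phi)^\vee\notin\mathcal W^p_a$.
\end{lemma}

\begin{proof}
Choose cubes $Q_m$ converging to the origin, and cutoffs $\chi_m\in C_c^\infty$ that equal $1$ on $Q_m$ and have disjoint supports, also converging to the origin. Let $C_m$ be the norm of convolution with $\check\chi_m$ from $\mathcal W^p_a$ to $L^p_a$. Fix a nonzero real $\chi\in C_c^\infty((-\frac12,\frac12)^d)$.

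\smallskip\noindent\textbf{Step 1 (One chirp).} Divide $Q_m$ into congruent cubes of side $\varrho\le1$, with centers $\xi_\nu$. Put $\eta=2^{-m}\eta_0$, where $0<\eta_0\le1$. For $t=t_\nu\ge1/\varrho$, define
\[
 h_\nu(\xi)=\eta\,t^{-s}\,\chi\Big(\frac{\xi-\xi_\nu}{\varrho}\Big)\cos\Big(\frac{t\,|\xi-\xi_\nu|^2}{\varrho}\Big).
\]
Then $|\partial^\alpha h_\nu|\lesssim_\alpha\eta\,t^{|\alpha|-s}$, and so $\|h_\nu\|_{C^s}\lesssim\eta$. For large $t$,
\[
 \|h_\nu\|_2^2\asymp\eta^2t^{-2s}\varrho^d,\qquad\|\nabla h_\nu\|_2\lesssim t\|h_\nu\|_2,\qquad\|\check h_\nu\|_\infty\lesssim\eta\,t^{-s}(\varrho/t)^{d/2}.
\]
The last bound holds because the Fourier transform of $e^{\pm\ii t|\xi|^2/\varrho}$ has constant modulus $\asymp(\varrho/t)^{d/2}$. These estimates show that, for a small $c_0>0$ depending only on $\chi$, at least half of $\int|\check h_\nu|^2$ comes from $O_\nu=\{c_0t\le|x|\le t/c_0\}$. Hence
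\[
 \int_{O_\nu}|\check h_\nu|^p(1+|x|)^{ap}\,dx\gtrsim t^{ap}\,\|h_\nu\|_2^2\,\|\check h_\nu\|_\infty^{p-2}\gtrsim\eta^p\varrho^{dp/2}.
\]
The powers of $t$ cancel by the definition of $s$.

\smallskip\noindent\textbf{Step 2 (Summing the chirps).} Let $H_m=\sum_\nu h_\nu$. Choose the finitely many $t_\nu$ successively, each much larger than the preceding ones. We can arrange that the $O_\nu$ are disjoint, that $\sum_\nu t_\nu^{-s\min\{1,p\}}\le1$, and that the other terms are negligible in $L^p_a(O_\nu)$ compared with $\check h_\nu$. Indeed, the earlier terms are fixed Schwartz functions, and the later ones can be made uniformly small. Since there are $|Q_m|\varrho^{-d}$ terms,
\[
 \|\check H_m\|_{L^p_a}^p\gtrsim|Q_m|\,\eta^p\varrho^{d(p/2-1)} .
\]
As $p<2$, we can fix $\varrho$ so small that $\|\check H_m\|_{L^p_a}\ge m(C_m+1)$. The supports of the $h_\nu$ are disjoint, so $\|H_m\|_{C^s}\lesssim2^{-m}\eta_0$. Thus $h=\sum_mH_m$ lies in $C^s$, and $\|\nabla h\|_\infty\le1/2$ for small $\eta_0$.

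\smallskip\noindent\textbf{Step 3 (Composition).} Suppose that $(G\circ\Phi)^\vee\in\mathcal W^p_a$. Take $\psi\in C_c^\infty$ equal to $1/\partial_1G$ near $0$, and put $F=\psi\cdot(G\circ\Phi-G)$. Then $\check F\in\mathcal W^p_a$. For large $m$, Taylor's formula gives
\[
 \chi_mF=H_m+\sum_\nu R_\nu,\qquad R_\nu(\xi)=h_\nu(\xi)^2\,\tilde G(\xi,h_\nu(\xi)),
\]
where $\tilde G$ is smooth and independent of $m$. Therefore $|\partial^\alpha R_\nu|\lesssim_{G,\alpha}t_\nu^{|\alpha|-2s}$. Plancherel's theorem gives $\|(1+|x|/t_\nu)^N\check R_\nu\|_2\lesssim t_\nu^{-2s}$ for every $N$. By H\"older's inequality,
\[
 \|\check R_\nu\|_{L^p_a}\lesssim t_\nu^{-2s}\,t_\nu^{a+d(1/p-1/2)}=t_\nu^{-s}.
\]
It follows that $\|\check H_m\|_{L^p_a}\lesssim_GC_m+1$. This contradicts Step 2 for large $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp1}}

Let $p_*=p$ if $p\le2$, and let $p_*$ be the conjugate exponent otherwise. If $p\ne2$, take $\Phi$ from Lemma~\ref{lem:rough} for $(p_*,a)$. Its regularity is $a+d|1/p-1/2|\ge s$. If $p=2$, use instead a pair $\tilde p<2$, $\tilde a\ge0$ with $\tilde a+d(1/\tilde p-1/2)=s$. Since $s<a$, H\"older's inequality gives $\mathcal W^2_a\subset\mathcal W^{\tilde p}_{\tilde a}$.

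In either case $(G\circ\Phi)^\vee\notin\mathcal W^{p_*}_a$ for all $G$ as in the lemma. Since $\|\mathrm D\Phi-I\|\le1/2$, the map $\Phi$ is a $C^s$-admissible diffeomorphism of $\R^d$ with constant control weight, and $w\asymp1$.

(1) Choose $\sigma$ so that $G=|\theta(\cdot-\sigma)|^2$ has $\partial_1G(0)\ne0$, and put $F=(G\circ\Phi)^\vee$. Then $\langle g_{0,\sigma},g_{y,\sigma}\rangle=F(y)/w(\sigma)$. Fix $i_2$ with $\sigma\in\delta'(i_2+Q)$. For this $i_2$, take $\lambda_i=(y_{i_1},\sigma)\in\tilde V_i$ with $y_0=0$. For $i_1\ne0$, choose $y_{i_1}$ so that $|F(y_{i_1})|$ is at least half the supremum of $|F|$ on the time factor of $\tilde V_i$. The other points are arbitrary.

Suppose that the Gram matrix is bounded. Then its block with this $i_2$ is bounded on $\ell^p$ with the weight $(1+|i_1|)^{\pm a}$. Its column with index $0$ (if $p\le2$), or its row with index $0$ (if $p>2$), shows that $((1+|i_1|)^aF(y_{i_1}))_{i_1}\in\ell^{p_*}$. Hence $F\in\mathcal W^{p_*}_a$, a contradiction.

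(2) Let $\varphi_{\sigma,\tau}$ be as in \eqref{eq:K}, with $\theta_1=\theta_2=\theta$. If the kernel lies in $\mathcal A_m$, then $\int\|\check\varphi_{\sigma,\tau}\|_{L^1_a}\,d\sigma$ is essentially bounded in $\tau$. Choose $\eta\in C_c^\infty$ with $\eta*\theta\ne0$. The function $G=|\eta*\theta|^2$ is smooth, bounded, integrable and nonzero. After translating $\eta$, we may therefore assume $\partial_1G(0)\ne0$. But
\[
 G\circ\Phi=\iint\overline{\eta(\sigma)}\,\eta(\tau)\,\varphi_{\sigma,\tau}\,d\sigma\,d\tau ,
\]
so $(G\circ\Phi)^\vee\in L^1_a=\mathcal W^1_a$. This is again a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:sharp2}}

We construct a frame whose analysis operator acts on certain trigonometric polynomials as the identity minus a weighted shift.

\smallskip\noindent\textbf{Step 1 (The weight).} For a moderate weight $\omega$ on $\R^d$ and $e\in\{\pm e_1,\dots,\pm e_d\}$, the limit
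\[
 \gamma_e(\omega)=\lim_{t\to\infty}\frac1t\log\sup_\sigma\frac{\omega(\sigma)}{\omega(\sigma+te)}
\]
exists by subadditivity. If $\gamma_e(w^{-1/2})>0$ for some $e$, take $\kappa=1$. Otherwise $w$ is moderate with respect to a subexponential weight, as one sees by moving along the coordinate axes. In that case choose $\gamma>0$ with $e^{\gamma|\cdot|}\le v$, and take $\kappa(\sigma)=e^{-\gamma\sigma_1}$ and $e=e_1$. In both cases, $\omega=\kappa w^{-1/2}$ satisfies $\gamma_e(\omega)>0$.

\smallskip\noindent\textbf{Step 2 (The frame).} Let $r=1/v(1)$ and $\eps=r^2/(4\sqrt d)$. Choose $L\in\eps\N$ with $L\ge1$, so large that $\rho:=e^{-\gamma_e(\omega)L}$ satisfies $\rho^2<2^{-d}$. Put $l=Le/\eps\in\Z^d$. Take $0\le\theta_0\in C_c^\infty((-\eps,\eps)^d)$ with $\sum_k\theta_0(\cdot-\eps k)^2=1$. Take $\beta\in C_c^\infty(B_{\eps/(2v(L))})$ with $0\le\beta\le1=\beta(0)$. Define
\[
 \theta=\theta_0-\theta_1,\qquad\theta_1=\rho\,\beta(\cdot-Le).
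\]
Let $\xi_k=\Psi(\eps k)$ and $z_k=A(\eps k)^{-1}(\xi_{k+l}-\xi_k)$. By Lemma~\ref{lem:chart}, $|z_k|\ge r$, so $t_k=|z_k|/\lceil|z_k|/r\rceil$ lies in $[r/2,r]$. Let $O_k$ be an orthogonal matrix whose first column is $z_k/|z_k|$. Then the lattice $\Gamma_k^*=t_kA(\eps k)O_k\Z^d$ contains $\xi_{k+l}-\xi_k$. Let $\Gamma_k$ be its dual lattice, and put $\Gamma=\bigcup_k\Gamma_k\times\{\eps k\}$.

By Lemma~\ref{lem:chart} and the choice of supports, each of $\theta_0(\Phi-\eps k)$ and $\theta_1(\Phi-\eps k)$ is supported in a translate of $A(\eps k)B_{r/4}$. Such a set fits into a fundamental domain of $\Gamma_k^*$. Parseval's identity for Fourier series gives
\[
 \sum_{\lambda\in\Gamma}|V_{\theta_\nu}f(\lambda)|^2=\sum_kt_k^d\int_D|\hat f(\xi)|^2\,\theta_\nu(\Phi(\xi)-\eps k)^2\,d\xi\qquad(\nu=0,1).
\]
For $\nu=0$, this lies between $(r/2)^d\|f\|_2^2$ and $r^d\|f\|_2^2$. For $\nu=1$, it is at most $\rho^2r^d\|f\|_2^2$. Since $\rho^2<2^{-d}$, the triangle inequality shows that $\theta$ and $\Gamma$ generate a frame for $\Hil$.

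\smallskip\noindent\textbf{Step 3 (An approximate kernel).} For a finitely supported sequence $c$, let $\hat f=\sum_kc_k\delta_{\xi_k}$. Then
\[
 V_\theta f(y,\sigma)=w(\sigma)^{-1/2}\sum_kc_k\,\theta(\eps k-\sigma)\,e^{2\pi\ii y\cdot\xi_k}.
\]
Mollifying $\hat f$ gives elements of $\Hil$ whose voice transforms converge to this function boundedly and pointwise, with $\sigma$-supports in a fixed compact set. They converge in $Z_u$ when $d/2<b<s$. Hence $f\in\Co L^\infty_\kappa$.

Put $\|c\|=\sup_k\omega(\eps k)|c_k|$ and $(\Sigma c)_k=c_{k+l}$. The supremum of a trigonometric polynomial dominates its coefficients, so $\|f\|_{\Co L^\infty_\kappa}\ge\|c\|$. On $\eps\Z^d$, the function $\theta$ vanishes except for $\theta(0)=1$ and $\theta(Le)=-\rho$. Also, $e^{2\pi\ii y\cdot\xi_{k+l}}=e^{2\pi\ii y\cdot\xi_k}$ for $y\in\Gamma_k$. Therefore
\[
 \sup_{\lambda\in\Gamma}\kappa(\lambda)|V_\theta f(\lambda)|=\|(I-\rho\Sigma)c\| .
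\]
Consider $\Sigma$ on the completion of the finitely supported sequences in $\|\cdot\|$. We have $\|\Sigma^n\|=\sup_k\omega(\eps k)/\omega(\eps k+nLe)$, so its spectral radius is $1/\rho$. Conjugation by the isometries $c_k\mapsto e^{\ii t\,k\cdot l/|l|^2}c_k$ shows that its spectrum is invariant under rotations. Thus $1/\rho$ is a boundary point of the spectrum, and hence an approximate eigenvalue. So $I-\rho\Sigma$ is not bounded below on the finitely supported sequences, which proves the theorem. \qed

\section{Conclusion}

The discretization of warped time-frequency systems is governed by two thresholds. The warping function needs more than $a+d|1/p-1/2|$ derivatives, throughout the range $0<p,q\le\infty$. For $s>d/2$, the Hilbert space frame property suffices for all prototypes in $\Theta$ and all spaces controlled by $v$ with $s_Y<s$ if and only if $v$ is subexponential.

Three points are not settled here. First, we do not decide the borderline case $p=2$, $s=a$. Second, we have not minimized the assumptions on the prototype. Our class $\Theta$ is smaller than the class of finite smoothness allowed in \cite[Theorems~4.4 and~6.1]{HV}. Third, the counterexample in Theorem~\ref{thm:sharp2} uses an unweighted space only if $w$ varies exponentially. For $d=1$, where $A=w$, this covers every $\Phi$ without a subexponential control weight. For $d\ge2$, we do not know whether $A$ can vary exponentially while $\det A$ does not, or what happens to the unweighted spaces if it can.

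\end{document}
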